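\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\proj}{\operatorname{proj}}

\title{Mirkovi\'c-Vilonen Polytopes From Parallel Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanchez determined which matroid polytopes and flag matroid polytopes are Mirkovi\'c-Vilonen (MV) polytopes, and showed that strongly separated Schubitopes are MV polytopes. We give short proofs of all three theorems, using no crystals and no representation theory. The starting point is that a matroid polytope is MV exactly when the parallel classes of every contraction are intervals. The same argument yields the theorem of Koshevoy, Li, and Zhang that a Schubitope is MV if and only if its diagram is weakly separated.
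\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirkovi\'c-Vilonen (MV) polytopes were defined by Anderson \cite{Anderson} as the moment polytopes of MV cycles. Kamnitzer showed that they are the lattice generalized permutahedra satisfying the tropical Pl\"ucker relations \cite{KamMV}, and he described the crystal that they carry \cite{KamCrystal}. In \cite{Sanchez}, Sanchez proved three main theorems which locate the MV polytopes among matroid polytopes, flag matroid polytopes, and Schubitopes. Two of the three proofs pass through the crystal. The purpose of this paper is to derive all three theorems directly from the relations.

In Section \ref{sec:background}, we write the relations in terms of edge lengths. In Section \ref{sec:matroids}, we observe that the edge lengths of a matroid polytope record which pairs of elements are parallel in a contraction. The relations then say that parallel classes are intervals, and two basis exchange arguments give the first theorem.

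\begin{maintheorem}[\cite{Sanchez}]\label{thm:A}
For a matroid $M$ on $[n]$, the polytope $P(M)$ is MV if and only if $M$ is a lattice path matroid.
\end{maintheorem}

The proof in \cite{Sanchez} depends on the connectedness of the crystal $B(\infty)$ and on the Anderson-Mirkovi\'c formula for its operators, proved in \cite{KamCrystal}. As noted there, the ``if'' direction also follows from geometric work of Anderson and Kogan \cite{AK}. Our proof needs only the greedy algorithm and the augmentation of independent sets.

In Section \ref{sec:flags}, we treat flag matroids.

\begin{maintheorem}[\cite{Sanchez}]\label{thm:B}
For a flag matroid $(M_1,\ldots,M_k)$, the polytope $P(M_1)+\cdots+P(M_k)$ is MV if and only if every $P(M_i)$ is MV, that is, if and only if every $M_i$ is a lattice path matroid.
\end{maintheorem}

Here the original proof of the first equivalence is already elementary. We keep its main idea, the monotonicity of rank increments along a flag, and use it to obtain both directions in one step.

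In Section \ref{sec:schubitopes}, we turn to Schubitopes, which are Minkowski sums of Schubert matroid polytopes.

\begin{maintheorem}[\cite{Sanchez}]\label{thm:C}
Every strongly separated diagram $\mathcal{D}$ has an MV Schubitope $\mathcal{S}_{\mathcal{D}}$.
\end{maintheorem}

Sanchez matches crystal operators with Demazure operators and then inducts along the orthodontic order of Reiner and Shimozono \cite{RS}. Koshevoy, Li, and Zhang \cite{KLZ}, again using the crystal, sharpened the result: $\mathcal{S}_{\mathcal{D}}$ is MV if and only if $\mathcal{D}$ is weakly separated. A related theorem for subdivisions of the hypersimplex is due to Early \cite{Early}. Our proof has no induction. We show that a failed relation forces the difference of the lattice paths of two columns to cross one level three times. This proves Theorem \ref{thm:C} at once, and one more page gives the theorem of \cite{KLZ}.

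We take Kamnitzer's relations as the definition of an MV polytope, as in \cite{Sanchez}, and we use the description of Schubitopes as Minkowski sums from \cite{FMS}. Beyond these and textbook facts about matroids, the proofs of the three theorems are self-contained.

\section{Background}\label{sec:background}

Let $[n]=\{1,\ldots,n\}$ and $e_S=\sum_{i\in S}e_i\in\RR^n$. We abbreviate $S\cup\{a,b\}$ to $Sab$, and so on. For $X\subseteq[n]$ and $0\le t\le n$, we write $X_{\le t}$ and $X_{>t}$ for the sets of elements of $X$ that are at most $t$ and greater than $t$, respectively.

\subsection{Mirkovi\'c-Vilonen Polytopes}

A \textbf{lattice generalized permutahedron} is a polytope $P\subseteq\RR^n$ with vertices in $\ZZ^n$ and with all edges parallel to vectors $e_i-e_j$. Its \textbf{submodular function} is $\mu(S)=\max_{x\in P}e_S\cdot x$. These polytopes are closed under Minkowski sums, and $\mu$ is additive under such sums.

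Call $(S,a,b,c)$ \textbf{admissible} if $S\subseteq[n]$ and $a<b<c$ are elements of $[n]\setminus S$. Following Kamnitzer \cite{KamMV}, a lattice generalized permutahedron is an \textbf{MV polytope} if
\begin{equation}\label{eq:plucker}
\mu(Sb)+\mu(Sac)=\max\bigl(\mu(Sc)+\mu(Sab),\ \mu(Sa)+\mu(Sbc)\bigr)
\end{equation}
for every admissible $(S,a,b,c)$. The supermodular form of the relations is obtained from this one by taking complements.

\subsection{Edge Lengths}

For distinct $x,y\notin S$, put
\[d_S(x,y)=\mu(Sx)+\mu(Sy)-\mu(Sxy)-\mu(S).\]
This is the lattice length of a possibly degenerate edge of $P$ in direction $e_x-e_y$. The next lemma is the familiar minimum in Lusztig's change of parameters in type $A_2$; see \cite{Lusztig,KamMV}.

\begin{lemma}\label{lem:edges}
The polytope $P$ is MV if and only if, for every admissible $(S,a,b,c)$,
\begin{equation}\label{eq:min}
d_S(a,c)=\min\bigl(d_S(a,b),\,d_S(b,c)\bigr).
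\end{equation}
\end{lemma}

\begin{proof}
Subtract both sides of \eqref{eq:plucker} from $\mu(Sa)+\mu(Sb)+\mu(Sc)-\mu(S)$.
\end{proof}

An ordered pair of polytopes $(P,Q)$ has a \textbf{conflict} if there is an admissible $(S,a,b,c)$ with
\[d^P_S(a,b)>d^P_S(b,c)\qquad\text{and}\qquad d^Q_S(a,b)<d^Q_S(b,c).\]
The following is a restatement of Kamnitzer's decomposition of the set of MV polytopes into cones \cite[Section 6]{KamMV}.

\begin{lemma}\label{lem:sums}
A sum $P_1+\cdots+P_k$ of MV polytopes is MV if and only if no pair $(P_i,P_j)$ has a conflict.
\end{lemma}

\begin{proof}
Fix an admissible tuple, and let $u_i$ and $v_i$ be the values of $d_S(a,b)$ and $d_S(b,c)$ for $P_i$. Relation \eqref{eq:min} for the sum reads $\sum\min(u_i,v_i)=\min(\sum u_i,\sum v_i)$. This holds exactly when $u_i\le v_i$ for all $i$ or $u_i\ge v_i$ for all $i$.
\end{proof}

\section{Matroids}\label{sec:matroids}

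Our reference for matroids is \cite{Oxley}. The \textbf{matroid polytope} $P(M)$ of a matroid $M$ on $[n]$ is the convex hull of the vectors $e_B$ over all bases $B$. It is a lattice generalized permutahedron whose submodular function is the rank function $r$ of $M$.

\subsection{Parallel Classes}

Distinct elements $x,y\notin S$ are \textbf{parallel} in the contraction $M/S$, written $x\parallel y$, if
\[r(Sx)=r(Sy)=r(Sxy)=r(S)+1.\]
Equivalently, $x$ and $y$ lie outside the closure of $S$, and $Sx$ and $Sy$ have the same closure. In particular, parallelism is transitive. Since adding an element raises the rank by $0$ or $1$, we have $d_S(x,y)=1$ if $x\parallel y$ in $M/S$, and $d_S(x,y)=0$ otherwise.

\begin{lemma}\label{lem:parallel}
The polytope $P(M)$ is MV if and only if, for every admissible $(S,a,b,c)$,
\begin{equation}\label{eq:star}
a\parallel c\ \text{ in }M/S\quad\Longrightarrow\quad a\parallel b\ \text{ in }M/S.\tag{$*$}
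\end{equation}
\end{lemma}

\begin{proof}
Relation \eqref{eq:min} says that $a\parallel c$ if and only if both $a\parallel b$ and $b\parallel c$. By transitivity, this is equivalent to \eqref{eq:star}.
\end{proof}

In words, each parallel class of $M/S$ must be an interval of the ordered set $[n]\setminus S$.

\subsection{Lattice Path Matroids}

For $k$-subsets $X=\{x_1<\cdots<x_k\}$ and $Y=\{y_1<\cdots<y_k\}$ of $[n]$, the \textbf{Gale order} is defined by $X\le Y$ if $x_j\le y_j$ for all $j$. Equivalently, $|X_{>t}|\le|Y_{>t}|$ for all $t$. Replacing one element of a set by a larger one moves the set up in this order.

A \textbf{lattice path matroid} \cite{BMN} is a matroid on $[n]$ whose bases form an interval $[A,B]$ of the Gale order. As in \cite{Sanchez}, the order on the ground set is fixed.

\subsection{Classification of MV Matroid Polytopes}

By Lemma \ref{lem:parallel}, Theorem \ref{thm:A} amounts to the next two propositions. The first is close to the description of connected flats by Bonin and de Mier \cite{BM}.

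\begin{proposition}
Every lattice path matroid satisfies \eqref{eq:star}.
\end{proposition}

\begin{proof}
Let $(S,a,b,c)$ be admissible with $a\parallel c$ in $M/S$. Replacing $S$ by a maximal independent subset does not affect parallelism among $a,b,c$, so assume that $S$ is independent. Extend $Sa$ to a basis $Ja$, where $a\notin J$, and do so with $b\in J$ if $Sab$ is independent. Since $Sa$ and $Sc$ have the same closure, $c\notin J$ and $Jc$ is also a basis. Hence every set between $Ja$ and $Jc$ in the Gale order is a basis.

If $b\in J$, then $(J\setminus b)ac$ is such a set. This is impossible, because it contains the dependent set $Sac$. So $b\notin J$, and therefore $Sab$ is dependent. Now $Jb$ lies between $Ja$ and $Jc$, so $Sb$ is independent. Thus $a\parallel b$ in $M/S$.
\end{proof}

\begin{proposition}
Every matroid satisfying \eqref{eq:star} is a lattice path matroid.
\end{proposition}

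\begin{proof}
Let $A=\{\alpha_1<\cdots<\alpha_k\}$ and $B$ be the bases that the greedy algorithm selects when it scans $[n]$ upwards and downwards, respectively. Then $|A_{\le t}|=r([n]_{\le t})$ and $|B_{>t}|=r([n]_{>t})$ for all $t$, so every basis lies in $[A,B]$.

Suppose that some set in $[A,B]$ is not a basis, and let $X=\{x_1<\cdots<x_k\}$ be a minimal one. Take the least $j$ with $x_j>\alpha_j$ and put $i=x_j-1$. Then $i\notin X$, and the set $Y$ obtained from $X$ by replacing $i+1$ with $i$ satisfies $A\le Y<X$. So $Y$ is a basis.

Since $|Y_{>i}|<|X_{>i}|\le|B_{>i}|$, there is an element $c\in B_{>i}\setminus Y$ such that $Y_{>i}\cup\{c\}$ is independent. Extend this set to a basis using elements of $Y$. The result is a basis
\[(Y\setminus a)c\qquad\text{with } a\in Y \text{ and } a\le i<c.\]
Here $a\parallel c$ in $M/(Y\setminus a)$. If $c>i+1$, then \eqref{eq:star} with $b=i+1$ shows that $(Y\setminus a)\cup\{i+1\}$ is a basis too. We may therefore assume that $c=i+1$. Then $a<i$, because $X$ is not a basis.

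Finally, take $b=i$ and $S=Y\setminus\{a,b\}$. The sets $Sab=Y$ and $Sbc=(Y\setminus a)c$ are bases, while $Sac=X$ is dependent. Hence $a\parallel c$ and $a\nparallel b$ in $M/S$, contrary to \eqref{eq:star}.
\end{proof}

\section{Flag Matroids and Bruhat Interval Polytopes}\label{sec:flags}

A sequence $(M_1,\ldots,M_k)$ of matroids on $[n]$, with rank functions $r_1,\ldots,r_k$, is a \textbf{flag matroid} if each $M_i$ with $i<k$ is a quotient of $M_{i+1}$. This means that
\[r_i(U)-r_i(T)\le r_{i+1}(U)-r_{i+1}(T)\qquad\text{whenever }T\subseteq U.\]

\subsection{Quotients and MV Polytopes}

We prove the weighted form of Theorem \ref{thm:B}, which also appears in \cite{Sanchez}. Theorem \ref{thm:B} follows by taking all weights equal to $1$ and applying Theorem \ref{thm:A}.

\begin{theorem}\label{thm:weighted}
Let $(M_1,\ldots,M_k)$ be a flag matroid and let $m_1,\ldots,m_k$ be positive integers. Then $\sum m_iP(M_i)$ is MV if and only if every $P(M_i)$ is MV.
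\end{theorem}

\begin{proof}
Order $\ZZ^k$ coordinatewise. For $x\notin T$, the vector $\partial_x(T)=(r_i(Tx)-r_i(T))_{i\in[k]}$ has the form $(0,\ldots,0,1,\ldots,1)$, so any two such vectors are comparable. Let $\dd_S(x,y)\in\ZZ^k$ list the values of $d_S(x,y)$ for $M_1,\ldots,M_k$. For distinct $x,y,z\notin S$,
\[\dd_S(x,y)-\dd_S(x,z)=\partial_x(Sz)-\partial_x(Sy).\]
Hence, for admissible $(S,a,b,c)$, the vectors $\dd_S(a,b)$, $\dd_S(a,c)$, and $\dd_S(b,c)$ form a chain. The map $v\mapsto\sum m_iv_i$ is strictly increasing, so on this chain it is injective and commutes with minima. Therefore the vector equation
\[\dd_S(a,c)=\min\bigl(\dd_S(a,b),\,\dd_S(b,c)\bigr)\]
holds if and only if its image under the map holds. The former is \eqref{eq:min} for every $P(M_i)$, and the latter is \eqref{eq:min} for $\sum m_iP(M_i)$.
\end{proof}

\subsection{Bruhat Interval Polytopes}

For $w\in S_n$, let $\proj_k(w)=\{w(1),\ldots,w(k)\}$. The \textbf{twisted Bruhat interval polytope} $\tilde P_{[u,v]}$ is the convex hull of the points $\sum_k e_{\proj_k(w)}$ for $w$ in the Bruhat interval $[u,v]$. By Tsukerman and Williams \cite{TW}, it equals $P(M_1)+\cdots+P(M_n)$ for a flag matroid in which $M_k$ has the set of bases $\proj_k([u,v])$. Since $\proj_k$ preserves order, Theorem \ref{thm:B} gives the following.

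\begin{corollary}[\cite{Sanchez}]
The polytope $\tilde P_{[u,v]}$ is MV exactly when, for each $k$, the set $\proj_k([u,v])$ is the whole Gale interval $[\proj_k(u),\proj_k(v)]$.
\end{corollary}

\section{Schubitopes}\label{sec:schubitopes}

For $C\subseteq[n]$, the \textbf{Schubert matroid} $\Omega_C$ is the lattice path matroid whose bases are the sets $X\le C$. A \textbf{diagram} $\mathcal{D}$ is a finite multiset of subsets of $[n]$, called its columns. Its \textbf{Schubitope} $\mathcal{S}_{\mathcal{D}}$ is the Newton polytope of the character $\chi_{\mathcal{D}}$ of the dual flagged Weyl module. All that we use about it is the formula of Fink, M\'esz\'aros, and St.~Dizier \cite{FMS},
\[\mathcal{S}_{\mathcal{D}}=\sum_{C\in\mathcal{D}}P(\Omega_C).\]
Each summand is MV by Theorem \ref{thm:A}. By Lemma \ref{lem:sums}, it remains to decide when two summands have a conflict.

\subsection{Parallel Classes of Schubert Matroids}

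Fix $S\subseteq[n]$ and define
\[h_C(t)=|S_{\le t}|+|C_{>t}|\qquad(0\le t\le n).\]
The following formula for the rank function $r_C$ of $\Omega_C$ is a case of K\"onig's theorem. Other forms of it appear in \cite{FMS,FG,KLZ}. We include a proof.

\begin{lemma}\label{lem:rank}
We have $r_C(S)=\min_t h_C(t)$.
\end{lemma}

\begin{proof}
Let $X$ be a basis with $|X\cap S|=r_C(S)$. For every $t$,
\[|X\cap S|\le|S_{\le t}|+|X_{>t}|\le h_C(t).\]
Equality holds at $t=0$ if $X\subseteq S$, and at $t=n$ if $S\subseteq X$. Otherwise, let $x=\max(X\setminus S)$ and $y=\min(S\setminus X)$. By the choice of $X$, the set $(X\setminus x)y$ is not a basis, so there is a $t$ with $x\le t<y$ and $|X_{>t}|=|C_{>t}|$. Then $S_{\le t}\subseteq X$ and $X_{>t}\subseteq S$, so equality holds at $t$.
\end{proof}

Put $\bar h_C=h_C-r_C(S)$, a function with minimum $0$, and let
\[g_C(x)=\min_{0\le t<x}\bar h_C(t)\qquad(x\in[n]).\]
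The function $g_C$ is nonnegative and weakly decreasing.

\begin{lemma}\label{lem:g}
Elements $x<y$ outside $S$ are parallel in $\Omega_C/S$ if and only if $g_C(x)=g_C(y)=1$.
\end{lemma}

\begin{proof}
Adding $x$ to $S$ raises $h_C(t)$ by one for $t\ge x$ and changes no other value, and likewise for $y$. By Lemma \ref{lem:rank}, the ranks of $Sx$, $Sy$, and $Sxy$ exceed $r_C(S)$ by
\[\min(g_C(x),1),\qquad\min(g_C(y),1),\qquad\min(g_C(x),\,g_C(y)+1,\,2).\]
Since $g_C(x)\ge g_C(y)$, all three equal $1$ exactly when $g_C(x)=g_C(y)=1$.
\end{proof}

Consequently, $(P(\Omega_C),P(\Omega_D))$ has a conflict at $(S,a,b,c)$ if and only if
\begin{equation}\label{eq:conflict}
\begin{aligned}
g_C(a)&=1,&\qquad g_C(b)&=1,&\qquad g_C(c)&=0,\\
g_D(a)&\ge2,& g_D(b)&=1,& g_D(c)&=1.
\end{aligned}
\end{equation}

\subsection{Strongly Separated Families}

Sets $C$ and $D$ are \textbf{strongly separated} if one of $C\setminus D$ and $D\setminus C$ lies entirely to the left of the other. A diagram is strongly separated if every two of its columns are.

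The point of the proof is that the difference
\[\delta(t)=h_C(t)-h_D(t)=|C_{>t}|-|D_{>t}|\]
does not depend on $S$. In passing from $t-1$ to $t$, it rises by one if $t\in D\setminus C$, falls by one if $t\in C\setminus D$, and is otherwise unchanged. We say that $(C,D)$ has a \textbf{zigzag} if there are $t_1<t_2<t_3<t_4$ and an integer $\ell$ such that
\[\delta(t_1)<\ell,\qquad\delta(t_2)\ge\ell,\qquad\delta(t_3)<\ell,\qquad\delta(t_4)\ge\ell.\]

\begin{proposition}\label{prop:zigzag}
If $(P(\Omega_C),P(\Omega_D))$ has a conflict, then $(C,D)$ has a zigzag.
\end{proposition}

\begin{proof}
Assume \eqref{eq:conflict}. Choose $t_1<a$, $t_2<b$, and $t_3<c$ attaining the minima that define $g_C(a)$, $g_D(b)$, and $g_C(c)$, respectively. Choose $t_4$ with $\bar h_D(t_4)=0$. The conditions $g_D(a)\ge2$, $g_C(b)=1$, and $g_D(c)=1$ give $t_2\ge a$, $t_3\ge b$, and $t_4\ge c$, and they supply the inequalities in the following table.
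\[
\begin{array}{c|cccc}
 & t_1 & t_2 & t_3 & t_4\\ \hline
\rule{0pt}{2.6ex}\bar h_C & 1 & \ge1 & 0 & \ge0\\
\bar h_D & \ge2 & 1 & \ge1 & 0
\end{array}
\]
Since $\bar h_C-\bar h_D=\delta-\ell$ for $\ell=r_C(S)-r_D(S)$, this is a zigzag.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $\mathcal{S}_{\mathcal{D}}$ is not MV, then by Lemma \ref{lem:sums} and Proposition \ref{prop:zigzag} some pair of columns $(C,D)$ has a zigzag. So $\delta$ rises, later falls, and later rises again. Thus an element of $C\setminus D$ lies between two elements of $D\setminus C$, and $\mathcal{D}$ is not strongly separated.
\end{proof}

\subsection{Weakly Separated Families}

This subsection is not needed for Theorem \ref{thm:C}. Say that $U$ \textbf{surrounds} $V$ if no element of $U$ lies between two elements of $V$. Following Leclerc and Zelevinsky \cite{LZ}, the sets $C$ and $D$ are \textbf{weakly separated} if, possibly after exchanging them, $|D|\le|C|$ and $D\setminus C$ surrounds $C\setminus D$.

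\begin{theorem}[\cite{KLZ}]\label{thm:weak}
The Schubitope $\mathcal{S}_{\mathcal{D}}$ is MV if and only if the columns of $\mathcal{D}$ are pairwise weakly separated.
\end{theorem}

This follows from Lemma \ref{lem:sums}, Proposition \ref{prop:zigzag}, and the next two statements.

\begin{proposition}
If $(C,D)$ has a zigzag, then $(P(\Omega_C),P(\Omega_D))$ has a conflict.
\end{proposition}

\begin{proof}
Let $a<b<c$ be three consecutive steps at which $\delta$ crosses the level $\ell-\frac12$, the first crossing being upward. Then $a,c\in D\setminus C$ and $b\in C\setminus D$. Moreover, $\delta\ge\ell$ on $[a,b-1]$ and $\delta\le\ell-1$ on $[b,c-1]$. Take
\[S=\{x\in D\mid a<x<b\}\cup\{x\in C\mid b<x<c\}\cup[n]_{>c}.\]
Both $h_C$ and $h_D$ weakly decrease on $[0,a]$ and weakly increase on $[c,n]$. The function $h_D$ is constant on $[a,b]$, say with value $m$, and $h_C$ is constant on $[b,c]$. The relation $h_C-h_D=\delta$ now gives the following values.
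\[
\begin{array}{c|cccc}
t & a-1 & [a,b-1] & [b,c-1] & c\\ \hline
h_C-m-\ell+1 & 1 & \ge1 & 0 & 0\\
h_D-m+1 & 2 & 1 & \ge1 & 0
\end{array}
\]
So the two rows are $\bar h_C$ and $\bar h_D$, and \eqref{eq:conflict} holds.
\end{proof}

\begin{lemma}
The sets $C$ and $D$ are weakly separated if and only if neither $(C,D)$ nor $(D,C)$ has a zigzag.
\end{lemma}

\begin{proof}
One of the two pairs has a zigzag exactly when $\delta$ crosses some half-integer level at least three times. Discard the flat steps of $\delta$ and divide the others into maximal monotone runs, of lengths $l_1,\ldots,l_p$. Three consecutive runs cross a common half-integer level if and only if $l_j<l_{j-1}+l_{j+1}$, where $l_j$ is the length of the middle one.

If $p\le2$, then each of $C\setminus D$ and $D\setminus C$ surrounds the other, so the sets are weakly separated, and no level is crossed three times.

If $p=3$, assume by symmetry that the first run is upward. Then $D\setminus C$ surrounds $C\setminus D$ but not conversely. So weak separation means $|D|\le|C|$, that is, $l_1+l_3\le l_2$. This says that no level is crossed three times.

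If $p\ge4$, then neither difference surrounds the other, so the sets are not weakly separated. The inequalities $l_2\ge l_1+l_3$ and $l_3\ge l_2+l_4$ cannot both hold, so some level is crossed three times.
\end{proof}

\begin{remark}
If the requirement of integer vertices is dropped from the definition of an MV polytope, then Theorems \ref{thm:weighted} and \ref{thm:weak} hold with arbitrary positive real coefficients on the summands. The proofs are unchanged, since scaling preserves both \eqref{eq:min} and conflicts.
\end{remark}

\subsection{Newton Polytopes of Schubert and Key Polynomials}

The Schubert polynomial of $w\in S_n$ is $\chi_{\mathcal{D}}$ for the \textbf{Rothe diagram}, whose columns are $C_j=\{i\mid i<w^{-1}(j),\ w(i)>j\}$ \cite{KP}. The key polynomial of a composition $\gamma$ is $\chi_{\mathcal{D}}$ for the \textbf{skyline diagram}, whose columns are $\{i\mid\gamma_i\ge j\}$ for $1\le j\le\max_i\gamma_i$ \cite{Demazure}. See \cite{FMS} for both statements in this form.

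\begin{corollary}[\cite{Sanchez}]
Schubert polynomials and key polynomials have MV Newton polytopes.
\end{corollary}

\begin{proof}
The columns of a skyline diagram are nested, hence strongly separated. In a Rothe diagram, let $j<j'$ and $i\in C_{j'}\setminus C_j$. Since $w(i)>j'>j$, we must have $i\ge w^{-1}(j)$, so $i$ exceeds every element of $C_j$. Thus Theorem \ref{thm:C} applies in both cases.
\end{proof}

\end{document}
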